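\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Yt}{\widetilde{Y}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Av}{Av}

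\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Testing for a constant copula under strong mixing and unknown time-varying margins: the sharp threshold}

\bigskip\bigskip
{\large\bf Abstract}
\end{center}

\noindent
We construct a nonparametric test for a constant copula, with unspecified change points, that remains valid when the margins jump and drift in an unknown way. The observations are strongly mixing at rate $r^{-a}$, the copula is arbitrary, and the mean squared total variation distance between margins at lag $h$ is of order $(h/n^\tau)^\gamma$. If $1/a+1/\gamma<2\tau$, the test holds its level uniformly and is consistent against general alternatives. Under local alternatives it is asymptotically equivalent to the corresponding procedure for constant margins. It is based on gapped local ranks and tapered block multipliers. The condition is sharp: when it fails, there are changes of order $n^{-\tau/(1/a+1/\gamma)}$ that no test can detect, and this exponent is exact.

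\section{Introduction}

Copulas make it possible to study the dependence between the components of a random vector apart from their marginal distributions. For time series, this separation has a practical point. In a financial crisis volatilities rise, and one wants to know whether the dependence has changed as well (Forbes and Rigobon, 2002). A test for a constant copula should therefore react to changes of the copula and to nothing else.

The available tests achieve this only with additional information on the margins. B\"ucher and Ruppert (2013) treat strongly mixing series and point to a trade-off: the margins may change if the change point candidate is specified, but must be stationary if it is not. B\"ucher et al.\ (2014a) gain power by computing ranks within subsamples, and B\"ucher and Kojadinovic (2016) supply the matching multiplier bootstrap. Their null hypothesis still includes constant margins. Rohmer (2016) admits a fixed number of marginal breaks at known dates. Nasri et al.\ (2022) and Huang and Song (2026) work with residuals from fitted marginal models. Unknown nonparametric changes of nuisance parameters are handled by Dette et al.\ (2019) and Mies (2023), but for correlations and other functions of finitely many moments, which neither determine the copula nor are determined by it. We know of no consistent test for the copula under unknown marginal changes, and of no result on how much marginal change a test can tolerate.

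The present paper settles both questions. Let the mixing coefficients be of order $r^{-a}$, and let the mean squared total variation distance between the margins at lag $h$ be of order $(h/n^\tau)^\gamma$. The decisive quantity is
\begin{equation}\label{eq:rho}
\varrho=\frac{\tau}{1/a+1/\gamma}.
\end{equation}
If $\varrho>1/2$, the variation of the margins costs nothing asymptotically. Our test then has the correct level uniformly over all copulas, all such margins and all forms of serial dependence with the given mixing rate, stationary or not. It is consistent against general alternatives, and under local alternatives it has the same expansion as the process of B\"ucher et al.\ (2014a) has for constant margins. If $\varrho\le1/2$, some changes of order $n^{-\varrho}$ are invisible to every test, while changes of order $n^{-\varrho+\varepsilon}$ can be detected. For instance, $n^s$ marginal breaks of unknown location and form are harmless if and only if $s<1/2-1/(2a)$. Under geometric mixing, the margins may also follow any path with H\"older exponent above $1/4$.

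The test computes ranks locally, with three precautions. First, the observations that are compared lie at least $m$ time units apart, so that serial dependence leaves a bias of order about $m^{-a}$. Second, different coordinates use different reference observations, which makes the leading term of the expectation linear in the copula. Third, the comparisons are symmetric in time. The first-order effects of the marginal changes then cancel in pairs, whatever the copula.

Several ingredients have precedents. Gapped differences are used to estimate covariances under an unknown trend (Tecuapetla-G\'omez and Munk, 2017), and the exponent $1/4$ occurs in variance estimation (Wang et al., 2008). The smoothing is of the Bernstein type, as in Segers et al.\ (2017). That integral norms need no smoothness of the copula was observed by B\"ucher et al.\ (2014b). The multipliers go back to B\"uhlmann (1993), and Zhou (2013) used a related bootstrap for nonstationary series.

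Section~\ref{sec:inference} derives a linear expansion for the local ranks and the validity of the multiplier technique. Section~\ref{sec:tests} contains the test and the impossibility theorem, and Section~\ref{sec:conclusion} lists what remains open. The proofs are given in Appendix~\ref{app}.

\section{Nonparametric inference under time-varying margins}\label{sec:inference}

\subsection{Asymptotic theory}

Let $\X_t=(X_{t,1},\dots,X_{t,d})$, $t=1,\dots,n$, $d\ge2$, be random vectors whose joint law may depend on $n$. The distribution function $F_{t,j}$ of $X_{t,j}$ is assumed continuous. Put $U_{t,j}=F_{t,j}(X_{t,j})$, so that the distribution function $C_t$ of $\U_t$ is the copula at time $t$. Define
\begin{align*}
\alpha_\X(r)&=\sup\{|\PP(A\cap B)-\PP(A)\PP(B)|: A\in\sigma(\X_t,t\le s),\ B\in\sigma(\X_t,t\ge s+r),\ s\ge1\},\\
\delta(s,t)&=\max_{j\le d}\ \sup_{B\text{ Borel}}|\PP(X_{s,j}\in B)-\PP(X_{t,j}\in B)|.
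\end{align*}
Fix $a>1$, $\gamma,\tau\in(0,1]$ and $L>0$. The model $\Mc_n$ consists of all laws such that

\medskip
\textbf{M1} \ $\alpha_\X(r)\le Lr^{-a}$ for all $r\ge1$;

\smallskip
\textbf{M2} \ $n^{-1}\sum_{t=1}^{n-h}\delta(t,t+h)^2\le L(h/n^\tau)^\gamma$ for all $1\le h<n$.

\medskip\noindent
We write $\Nc_n$ for the set of laws in $\Mc_n$ with $C_1=\dots=C_n$. No stationarity, smoothness or absence of ties is assumed.

\begin{example}\label{ex}
i) \emph{Breaks.} If the margins change at no more than $Ln^{1-\tau}$ dates, in any manner, then \textbf{M2} holds with $\gamma=1$. Here $\varrho>1/2$ means $1-\tau<1/2-1/(2a)$.

ii) \emph{Drifts.} Let $X_{t,j}=\vartheta_j(t/n)+\sigma_j(t/n)Z_{t,j}$, where $\sigma_j$ is bounded away from zero and $Z_{t,j}$ has a fixed absolutely continuous density $f_j$ with $\int(1+|x|)|f_j'(x)|\,dx<\infty$. Then $\delta(s,t)$ is at most a constant times the largest increment of the functions $\vartheta_j,\sigma_j$ between $s/n$ and $t/n$. If these functions are H\"older continuous with exponent $\beta\le1/2$, then \textbf{M2} holds for some $L$ with $\gamma=2\beta$ and $\tau=1$. Here $\varrho>1/2$ means $\beta>a/(4a-2)$. Brownian paths qualify for every $a>1$, and finitely many jumps may be added.
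\end{example}

Let $m=\lfloor n^\mu\rfloor$ with $0<\mu<\tau$, and let $b=b_n\ge1$ be integers with $b=n^{o(1)}$, for instance $b=\lfloor\log n\rfloor$. Put $M=2bdm$ and $\Tc=\{M+1,\dots,n-M\}$. Each coordinate $j$ receives $b$ symmetric windows of lags,
\[
A_{j,r}=\{h\in\mathbb Z:(2i-1)m\le|h|<2im\},\qquad i=(j-1)b+r,\quad r=1,\dots,b.
\]
For $t\in\Tc$, the \emph{local pseudo-observations} are
\[
\widehat U_{t,j,r}=\frac1{2m}\sum_{h\in A_{j,r}}\one\{X_{t+h,j}\le X_{t,j}\}.
\]
Let $\Psi_x(p_1,\dots,p_b)$ be the probability that a sum of independent Bernoulli variables with means $p_1,\dots,p_b$ is at most $bx$. In place of the indicator that defines the empirical copula, we use
\[
Y_t(\bu)=\prod_{j=1}^d\Psi_{u_j}(\widehat U_{t,j,1},\dots,\widehat U_{t,j,b}),\qquad\bu\in[0,1)^d.
\]
Equivalently, one picks a lag $h_{j,r}$ from each window and ranks $X_{t,j}$ against the $b$ observations picked for coordinate $j$. Then $Y_t$ is the average, over all $\bh=(h_{j,r})\in\prod_{j,r}A_{j,r}$, of
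\begin{equation}\label{eq:kernel}
Y_{t,\bh}(\bu)=\prod_{j=1}^d\one\Big\{\frac1b\sum_{r=1}^b\one\{X_{t+h_{j,r},j}\le X_{t,j}\}\le u_j\Big\}.
\end{equation}
All these functions of $\bu$ are constant on each of the $b^d$ grid cubes of side $1/b$.

Let $\|\cdot\|$ be the norm of $L^2=L^2([0,1]^d,d\bu)$. Let $\V_\bu$ have independent coordinates with laws $\mathrm{Beta}(\lfloor bu_j\rfloor+1,b-\lfloor bu_j\rfloor)$, and define a smoothing operator by $\Bc f(\bu)=\EE f(\V_\bu)$. Given any copula $C$, its partial derivatives $\dot C_j$ exist almost everywhere and lie in $[0,1]$. We set them equal to zero elsewhere and put
\begin{equation}\label{eq:chi}
\chi_t(\bu)=\one\{\U_t\le\bu\}-\sum_{j=1}^d\dot C_j(\bu)\big(\one\{U_{t,j}\le u_j\}-u_j\big),\qquad\phi_t=\Bc(\chi_t-C_t).
\end{equation}
Note that $\EE\chi_t=C_t$ and $|\phi_t|\le d+1$. When $C_t=C$, the function $\chi_t-C$ is the influence function of the ordinary empirical copula (Segers, 2012). Finally, let
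\[
\Delta=\max_{t\le n}\|C_t-C\|_\infty,\qquad\omega=(m/n^\tau)^\gamma,\qquad\theta=\min(a-1,1)/2.
\]

Throughout, $K$ and $c$ are positive constants that may change from line to line. They depend only on $d,a,\gamma,\tau,L,\mu$ and on the exponent $\lambda$ introduced below. We write $x\lesssim y$ if $x\le K(b\log n)^Ky$ for all $n\ge n_0$, where $n_0$ depends neither on the law of the data nor on $C$. Thus $\lesssim$ hides a factor $n^{o(1)}$.

\begin{theorem}\label{th:expansion}
For every law in $\Mc_n$ and every copula $C$,
\begin{equation}\label{eq:expansion}
\bigg(\EE\max_{k\le n}\Big\|\frac1{\sqrt n}\sum_{t\in\Tc,\,t\le k}(Y_t-\Bc\chi_t)\Big\|^2\bigg)^{1/2}\lesssim m^{-\theta}+\sqrt n\,\big(m^{-a}+\omega+\Delta\sqrt\omega\big).
\end{equation}
\end{theorem}

Margins at lag $m$ differ by about $\sqrt\omega$. The point of the theorem is that, for a constant copula, only the square of this distance enters. The terms $m^{-a}$ and $\omega$ balance at $\mu=\varrho/a$, where both are of order $n^{-\varrho}$.

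\begin{remark}
For $b=1$ we have $Y_t=\prod_j(1-\widehat U_{t,j,1})$ and $\Bc C=\int C(\bu)\,d\bu$, which is an affine function of Spearman's $\rho$. If the copula is constant and $\varrho>1/2$, Theorem~\ref{th:expansion} with $\mu=\varrho/a$ therefore gives a $\sqrt n$-consistent estimator of Spearman's $\rho$. Its influence function is that of the usual rank estimator for constant margins.
\end{remark}

\subsection{The resampling technique}

For a sequence $x=(x_1,\dots,x_n)$ in $L^2$, define the CUSUM process and its Cram\'er--von Mises norm by
\[
\mathbb S[x](k)=\frac1{\sqrt n}\Big(\sum_{t\le k}x_t-\frac kn\sum_{t\le n}x_t\Big),\qquad T[x]=\max_{k\le n}\|\mathbb S[x](k)\|.
\]
Products of sequences are taken termwise. Let $\bar Y$ be the mean of $Y_t$ over $\Tc$. Put $\Yt_t=Y_t-\bar Y$ for $t\in\Tc$ and $\Yt_t=0$ otherwise. The seminorm $T$ vanishes on constant sequences, and only $2M\lesssim n\omega$ indices lie outside $\Tc$. Hence Theorem~\ref{th:expansion} gives
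\begin{equation}\label{eq:expT}
\big(\EE\,T[\Yt-\Bc\chi]^2\big)^{1/2}\lesssim m^{-\theta}+\sqrt n\,\big(m^{-a}+\omega+\Delta\sqrt\omega\big).
\end{equation}

We use the normal tapered block multipliers of B\"ucher and Ruppert (2013). Let $\ell=\lfloor n^\lambda\rfloor$, and let $\kappa(h)$ be proportional to $\one\{|h|<\ell\}$ or to $\max(1-|h|/\ell,0)$, with $\sum_h\kappa(h)^2=1$. For independent standard normal variables $w_i$, independent of the data, put $\xi_t=\sum_i\kappa(t-i)w_i$. The test statistic and its multiplier version are
\[
T_n=T[\Yt],\qquad T_n^*=T[\xi\Yt].
\]
No derivatives of the copula have to be estimated. The tuning exponents are required to satisfy
\begin{equation}\label{eq:tuning}
\frac1{2a}<\mu<\tau-\frac1{2\gamma},\qquad\mu<\lambda<\frac12.
\end{equation}
Such exponents exist if and only if $\varrho>1/2$. Under \eqref{eq:tuning}, the quantities $\sqrt n(m^{-a}+\omega)$, $m/\ell$ and $\ell/\sqrt n$ are all $O(n^{-c})$. We write $\Lc$ for laws, $\Lc^*$ and $\EE^*$ for laws and expectations given the data, and $d_L$ for the L\'evy distance.

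\begin{theorem}\label{th:boot}
Assume \eqref{eq:tuning}. For every law in $\Mc_n$ and every copula $C$,
\begin{align}
\big(\EE\,T[\xi(\Yt-\phi)]^2\big)^{1/2}&\lesssim n^{-c}+\sqrt\ell\,\Delta,\label{eq:boot1}\\
\EE\,d_L\big\{\Lc(T[\phi]),\Lc^*(T[\xi\phi])\big\}&\lesssim n^{-c}.\label{eq:boot2}
\end{align}
Moreover, $\EE\,d_L\{\Lc(T_n),\Lc^*(T_n^*)\}\lesssim n^{-c}$ for every law in $\Nc_n$.
\end{theorem}

\section{Testing for a constant copula}\label{sec:tests}

From now on, $b\to\infty$. We test
\[
H_0:\ C_1=\dots=C_n,
\]
and treat the margins and the serial dependence as nuisance parameters. A sequence of laws in $\Mc_n$ is called a \emph{$\rho_n$-alternative} if
\begin{equation}\label{eq:alt}
C_t=C+\rho_n\,g_t,\qquad t=1,\dots,n,
\end{equation}
and $\liminf_nn^{-1/2}T[g]>0$. Here $C$ is a fixed copula, and the functions $g_t=g_{t,n}$ belong to a fixed compact set $\mathcal G$ of continuous functions on $[0,1]^d$.

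The set of all copulas is compact, so for $\rho_n=1$ the compactness requirement is no restriction. This case covers any finite number of changes of the copula at fixed fractions of the sample, and any nonconstant continuous curve of copulas in rescaled time.

\subsection{Level and power above the threshold}

Fix a level $\alpha\in(0,1)$, and let $q_n^*$ be the $(1-\alpha)$-quantile of $\Lc^*(T_n^*)$. Choose $\eta_n>0$ with $\eta_n\to0$ and $1/\eta_n=n^{o(1)}$. We reject $H_0$ if
\begin{equation}\label{eq:test}
T_n>q_n^*+\eta_n.
\end{equation}
The offset guards against degenerate limits, which occur for instance at the comonotone copula. Andrews and Shi (2013) use a similar device.

\begin{theorem}\label{th:test}
Let $\varrho>1/2$ and assume \eqref{eq:tuning}.
\begin{enumerate}
\item[(i)] The rejection probability of \eqref{eq:test} is at most $\alpha+O(n^{-c})$, uniformly over $\Nc_n$.
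\item[(ii)] Under every $\rho_n$-alternative with $\sqrt n\rho_n\to\infty$, the rejection probability tends to one.
\item[(iii)] For every sequence of laws in $\Mc_n$ satisfying \eqref{eq:alt} with $\rho_n=n^{-1/2}$ and $g_t\in\mathcal G$, including the case $g_t=0$,
\[
T[\Yt-\chi]\to0\quad\text{and}\quad T[\xi(\Yt-\chi+\EE\chi)]\to0\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

Part (iii) is an oracle property. Computing $\mathbb S[\chi]$ would require all the margins $F_{t,j}$ to be known. For stationary data with a sufficiently smooth copula, $\mathbb S[\chi]$ is also the leading term of the process on which B\"ucher et al.\ (2014a, Section~3) base their test. In the next statement, $\bu^{(j)}$ has $j$th coordinate $u_j$ and all other coordinates equal to one.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th:test}(iii), suppose that
\[
n^{-1/2}\sum_{t\le\zeta n}\big(\one\{\U_t\le\bu\}-C_t(\bu)\big)
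\]
converges weakly in $\ell^\infty([0,1]^{d+1})$ to a centred Gaussian process $\mathbb B(\zeta,\bu)$ with continuous paths. Suppose also that $n^{-1}\sum_{t\le\zeta n}g_t(\bu)\to\bar g(\zeta,\bu)$ uniformly. Put
\[
\mathbb H(\zeta,\bu)=\mathbb B(\zeta,\bu)-\sum_{j=1}^d\dot C_j(\bu)\mathbb B(\zeta,\bu^{(j)})+\bar g(\zeta,\bu),\qquad T_{\bar g}=\sup_{\zeta\in[0,1]}\|\mathbb H(\zeta,\cdot)-\zeta\mathbb H(1,\cdot)\|.
\]
Then $T_n$ converges in law to $T_{\bar g}$, and $\Lc^*(T_n^*)$ converges weakly to $\Lc(T_0)$ in probability. If $\bar g=0$ and $T_0$ is not almost surely zero, the rejection probability tends to $\alpha$, with or without the offset.
\end{corollary}

By Theorem~1 of B\"ucher (2015), the hypothesis on the sequential empirical process holds whenever the $\U_t$ come from one strictly stationary sequence with mixing rate $O(r^{-a})$, $a>1$.

\subsection{The detection boundary below the threshold}

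For a copula $C$, define, with coordinatewise minima and maxima,
\[
C^+(\bu)=\tfrac12C(2\bu\wedge1)+\tfrac12C\big((2\bu-1)\vee0\big).
\]
This is the ordinal sum of two copies of $C$. The map $C\mapsto C^+$ halves uniform distances and fixes the comonotone copula. Hence $C^+\ne C$ for every other copula.

\begin{theorem}\label{th:lower}
Let $\varrho\le1/2$.
\begin{enumerate}
\item[(i)] Let $C$ be any copula other than the comonotone one, and let $\rho_n=2^{-a}Ln^{-\varrho}$. For large $n$ there is a law $Q_n\in\Mc_n$ with constant margins, with $C_t=C$ for $t\le n/2$ and $C_t=C+\rho_n(C^+-C)$ for $t>n/2$, such that every sequence of tests $\varphi_n$ satisfies
\[
\EE_{Q_n}\varphi_n\le\sup_{P\in\Nc_n}\EE_P\varphi_n+o(1).
\]
This remains true if the supremum is restricted to independent observations with copula $C$ and piecewise constant margins. For $\gamma=1$, one may further restrict it to at most $Ln^{1-\tau}$ marginal breaks.
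\item[(ii)] Let $\mu=\varrho/a$ and $0<\varepsilon\le\varrho$. The test that rejects when $T_n>n^{1/2-\varrho+\varepsilon/2}$ has size tending to zero uniformly over $\Nc_n$. Its power tends to one under every $n^{-\varrho+\varepsilon}$-alternative.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:test} is therefore sharp, including on the boundary $\varrho=1/2$. The obstruction is a confounding of the two nuisance parameters. Rare episodes in which all margins move together can be read in two ways: as marginal breaks under a constant copula, or as serial dependence under constant margins and a changed copula.

\section{Conclusion}\label{sec:conclusion}

For $\varrho>1/2$, a test for a constant copula needs neither a change point candidate nor stationary margins, and giving up both has no asymptotic cost. For $\varrho\le1/2$, the exponent of the detection boundary is $\varrho$.

Some questions remain. The lower bound concerns the class \textbf{M2} and the break model of Example~\ref{ex}~i); we do not claim that it is sharp for the smaller H\"older class of Example~\ref{ex}~ii). The results on local power assume that the direction of the change stays in a compact set. The tuning exponents depend on lower bounds for $a$, $\gamma$ and $\tau$. Data-driven tuning and finite sample behavior have not been studied here.

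\appendix
\section{Proofs}\label{app}

We use the following standard facts.

\emph{Covariances.} Bounded variables $Z,Z'$, measurable with respect to a past and a future that are $r$ units apart, satisfy $|\Cov(Z,Z')|\le4\alpha_\X(r)\|Z\|_\infty\|Z'\|_\infty$.

\emph{Rio's maximal inequality.} Let $z_t$ be a centred real function of $\X_t$, and let $Q_t$ be the generalized inverse of $x\mapsto\PP(|z_t|>x)$. With $\alpha_\X(0)=1/2$, Theorem~3.1 of Rio (2017), which does not require stationarity, gives
\[
\EE\max_k\Big(\sum_{t\le k}z_t\Big)^2\le K\sum_t\sum_{r\ge0}\int_0^{2\alpha_\X(r)}Q_t(x)^2\,dx.
\]
If $|z_t|\le\bar z_t$, the integral is at most $\min\{2\alpha_\X(r)\bar z_t^2,\EE z_t^2\}$. Summing over $r$ and using \textbf{M1}, we get
\begin{equation}\label{eq:rio}
\EE\max_k\Big\|\sum_{t\le k}z_t\Big\|^2\le K\sum_t\bar z_t^{2/a}\big(\EE\|z_t\|^2\big)^{1-1/a}\le K\sum_t\bar z_t^2.
\end{equation}
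By Fubini's theorem and Jensen's inequality, this also holds for $L^2$-valued $z_t$ with $|z_t(\bu)|\le\bar z_t$. Conditioning on the multipliers shows that $z_t$ may be replaced by $\xi_tz_t$ on the left. In particular,
\begin{equation}\label{eq:bounded}
\EE\,T[\phi]^2+\EE\,T[\xi\phi]^2\le K.
\end{equation}

\emph{The Rademacher--Menshov inequality.} If arbitrary random variables $z_1,\dots,z_n$ satisfy $\EE(\sum_{t\in\Ic}z_t)^2\le v|\Ic|$ for all intervals $\Ic$, then $\EE\max_k(\sum_{t\le k}z_t)^2\le Kvn\log^2n$.

\emph{The operator $\Bc$.} The $b$ beta densities average to one, so $\Bc$ is a contraction on $L^2$. Since $\EE|\V_\bu-\bu|^2\le K/b$, we have $\Bc f\to f$ uniformly for continuous $f$ as $b\to\infty$. Therefore
\begin{equation}\label{eq:B}
\|\Bc f-f\|\to0\quad\text{as $b\to\infty$, uniformly on compact subsets of }L^2.
\end{equation}

\medskip
Our first lemma says that rank comparisons can be decoupled under strong mixing at a logarithmic cost. The quantity bounded in its proof is a dependence coefficient of the type studied by Dedecker and Prieur (2007). The use of random signs is taken from Rio (2017, Chapter~7). A \emph{rectangle} is a product of intervals, possibly empty or unbounded. We call a Borel set in a product of Euclidean spaces \emph{admissible} if fixing all vector arguments but one always leaves a rectangle.

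\begin{lemma}\label{lem:dec}
Let each of $\Z_1,\dots,\Z_q$ consist of one or two, possibly identical, observations. Suppose that the time indices in $\Z_{i+1}$ exceed those in $\Z_i$ by at least $k$, where $1\le k\le n$. Let $\Z_1^\circ,\dots,\Z_q^\circ$ be independent with the same laws. Then, for every admissible set $\mathcal E$,
\[
\big|\PP\{(\Z_1,\dots,\Z_q)\in\mathcal E\}-\PP\{(\Z_1^\circ,\dots,\Z_q^\circ)\in\mathcal E\}\big|\le Kq(\log n)^{2d}k^{-a}.
\]
\end{lemma}

\begin{proof}
Take the $\Z_i^\circ$ independent of the data, and replace $\Z_1,\Z_2,\dots$ by them one at a time, in this order. Let $\Z$ be the vector being replaced and $d'\le2d$ its dimension. Let $\mathcal F$ be generated by the later vectors, and put $\nu=\PP(\Z\in\cdot\mid\mathcal F)-\PP(\Z\in\cdot)$. The replacement changes the probability by $|\EE\nu(R)|$, where the random rectangle $R$ is a section of $\mathcal E$. It thus suffices to bound the expectation of a majorant of $\sup_R|\nu(R)|$. Since $X_{t,j}$ is almost surely a nondecreasing function of $U_{t,j}$, we may assume that $\Z$ has uniform margins.

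Consider a finite Borel partition $\mathcal P$. Let $A^*\in\mathcal P$ maximize $|\nu(A)|$, and let $\sigma$ be the sign of $\nu(A^*)$. Both can be chosen $\mathcal F$-measurable. Averaging over independent random signs $(\varepsilon_A)_{A\in\mathcal P}$, we find
\begin{align*}
\EE\max_{A\in\mathcal P}|\nu(A)|&=\sum_A\Cov\big(\sigma\one\{A^*=A\},\one\{\Z\in A\}\big)\\
&=\EE_\varepsilon\Cov\Big(\sigma\varepsilon_{A^*},\sum_A\varepsilon_A\one\{\Z\in A\}\Big)\le4\alpha_\X(k).
\end{align*}

Let $J=\lceil a\log_2n\rceil$. There are $(J+1)^{d'}$ products of dyadic partitions of $(0,1]$ with levels in $\{0,\dots,J\}$. The cubes of side $2^{-J}$ contained in $R$ form a rectangle. This rectangle is a disjoint union of at most $2^{d'}$ cells from each of the product partitions. The rest of $R$ is covered by at most $2d'$ slabs, each of which restricts one coordinate to a dyadic interval of level $J$. Any Borel subset $S'$ of such a slab $S$ satisfies $|\nu(S')|\le|\nu(S)|+2^{-J}$, and the slabs are themselves cells of the product partitions. Hence $\sup_R|\nu(R)|$ has a majorant with expectation at most $K\{J^{d'}\alpha_\X(k)+2^{-J}\}$. Finally, $2^{-J}\le k^{-a}$.
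\end{proof}

The function $Y_{t,\bh}(\bu)$ in \eqref{eq:kernel} is the indicator of an admissible set. Indeed, in $\X_t$ it is the indicator of an orthant. In any other argument it is a monotone function of one coordinate.

\medskip
For the next two lemmas we fix $\bu$ and suppress it; all bounds are uniform in $\bu$. Let $\Av$ denote the average over $\bh$. The set $I_{t,\bh}=\{t\}\cup\{t+h_{j,r}:j\le d,\ r\le b\}$ has $N=bd+1$ elements, any two of which are at least $m$ apart. For every $s$, we have $\sum_{t\in\Tc}\Av\one\{s\in I_{t,\bh}\}\le N$. Put
\[
\delta_{t,\bh}=\sum_{j,r}\delta(t,t+h_{j,r}),\qquad\delta_t=(\Av\delta_{t,\bh}^2)^{1/2},\qquad\epsilon_s=\sum_{t\in\Tc}\Av\big(\delta_{t,\bh}\one\{s\in I_{t,\bh}\}\big).
\]
The Cauchy--Schwarz inequality and \textbf{M2} give
\begin{equation}\label{eq:delta}
\sum_{t\in\Tc}\delta_t^2\lesssim n\omega,\qquad\sum_s\epsilon_s^2\le N^2\sum_{t\in\Tc}\delta_t^2\lesssim n\omega.
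\end{equation}
Note also that $m\le n\omega$ and $\omega\le1$.

For $p=(p_{j,r})\in[0,1]^{db}$, let $\Phi(p)=\prod_j\Psi_{u_j}(p_{j,1},\dots,p_{j,b})$. This function is affine in each variable and takes values in $[0,1]$. Its first partial derivatives are therefore bounded by $1$, and its second ones by $2$. Let $f_j$ be the density of the $j$th coordinate $V_{\bu,j}$ of $\V_\bu$, and let $\psi_j(v)=\PP(V_{\bu,j}\ge v)$. At a point with $p_{j,r}=v_j$ for all $j$ and $r$, the relation between the binomial and beta laws gives
\[
\Phi=\prod_j\psi_j(v_j),\qquad\frac{\partial\Phi}{\partial p_{j,r}}=\dot\Phi_j(\bv):=-b^{-1}f_j(v_j)\prod_{i\ne j}\psi_i(v_i).
\]
In particular, $\EE\prod_j\psi_j(U_{t,j})=\Bc C_t$.

The function $b^{-1}f_j$ is unimodal with values in $[0,1]$. So $\dot\Phi_j(\bv)\one\{v_j\le x\}$ is a signed mixture of indicators of lower orthants, with total mass at most $2$. For any copulas $C',C''$ and any $x\in[0,1]$, it follows that
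\begin{equation}\label{eq:mix}
\Big|\int\dot\Phi_j(\bv)\one\{v_j\le x\}\,d(C'-C'')(\bv)\Big|\le2\|C'-C''\|_\infty.
\end{equation}

Let $\X_1^\circ,\dots,\X_n^\circ$ be independent with the same laws as $\X_1,\dots,\X_n$, and let $Y^\circ_{t,\bh}$ be computed from them. Distinct pairs $(j,r)$ use distinct observations. Therefore
\begin{equation}\label{eq:cond}
\EE(Y^\circ_{t,\bh}\mid\X_t^\circ=\bx)=\Phi(p_{t,\bh}(\bx)),\qquad p_{t,\bh}(\bx)=\big(F_{t+h_{j,r},j}(x_j)\big)_{j,r}.
\end{equation}
The $(j,r)$ entry of $p_{t,\bh}(\bx)$ is within $\delta(t,t+h_{j,r})$ of $F_{t,j}(x_j)$. By Lemma~\ref{lem:dec},
\begin{equation}\label{eq:decmean}
|\EE Y_{t,\bh}-\EE Y^\circ_{t,\bh}|\lesssim m^{-a}.
\end{equation}

\begin{lemma}\label{lem:mean}
For all $t\in\Tc$ and all intervals $\Ic\subset\Tc$,
\[
|\EE Y_t-\Bc C_t|\lesssim m^{-a}+\delta_t,\qquad\Big|\sum_{t\in\Ic}(\EE Y_t-\Bc C_t)\Big|\lesssim n\big(m^{-a}+\omega+\Delta\sqrt\omega\big).
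\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:cond}, \eqref{eq:decmean} and the bound on the first derivatives of $\Phi$. For the second, Taylor's formula gives
\[
\Big|\EE Y^\circ_{t,\bh}-\Bc C_t-\sum_{j,r}\Lambda_j(t,t+h_{j,r})\Big|\le\delta_{t,\bh}^2,
\]
where $\Lambda_j(t,s)=\EE[\dot\Phi_j(\U_t)(F_{s,j}-F_{t,j})(X_{t,j})]$.

Fix $j$ and drop it from $F_{t,j}$. The function $\Gamma_t(x)=\EE[\dot\Phi_j(\U_t)\one\{U_{t,j}\le x\}]$ is Lipschitz with constant one, because $|\dot\Phi_j|\le1$ and $U_{t,j}$ is uniform. By \eqref{eq:mix}, $\|\Gamma_t-\Gamma_s\|_\infty\le4\Delta$. Moreover, $\Lambda_j(t,s)=\int(F_s-F_t)\,d(\Gamma_t\circ F_t)$. All these functions are continuous and of bounded variation, and $F_s-F_t$ vanishes at $\pm\infty$. Integration by parts yields
\begin{align*}
\Lambda_j(t,s)+\Lambda_j(s,t)&=\int(F_s-F_t)\,d(\Gamma_t\circ F_t-\Gamma_s\circ F_s)\\
&=-\int(\Gamma_t\circ F_t-\Gamma_s\circ F_s)\,d(F_s-F_t).
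\end{align*}
The last integrand is bounded by $\delta(s,t)+4\Delta$, and the integrator has total variation at most $2\delta(s,t)$. Hence
\begin{equation}\label{eq:cancel}
|\Lambda_j(t,s)+\Lambda_j(s,t)|\le2\delta(s,t)\{\delta(s,t)+4\Delta\}.
\end{equation}

Now consider $\sum_{j,r}(2m)^{-1}\sum_{t\in\Ic}\sum_{h\in A_{j,r}}\Lambda_j(t,t+h)$. The terms with $t+h\notin\Ic$ involve at most $2M$ values of $t$, and contribute at most $2Mbd\lesssim n\omega$. Since $A_{j,r}$ is symmetric, the other terms can be grouped in pairs $(t,h)$, $(t+h,-h)$. By \eqref{eq:cancel}, they contribute at most $\sum_t(\delta_t^2+4\Delta\delta_t)$. The claim follows from \eqref{eq:delta} and \eqref{eq:decmean}.
\end{proof}

\begin{lemma}\label{lem:fluct}
Put $y_t=Y_t-\EE Y_t-\phi_t$ for $t\in\Tc$. For all intervals $\Ic\subset\Tc$,
\begin{align}
\EE\Big(\sum_{t\in\Ic}y_t\Big)^2&\lesssim m+\sum_{s\in\Ic}(m^{-2\theta}+\epsilon_s^2+\Delta^2),\label{eq:fl1}\\
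\EE\max_k\Big(\sum_{t\in\Tc,\,t\le k}y_t\Big)^2&\lesssim m^2+n(m^{-2\theta}+\omega+\Delta^2).\label{eq:fl2}
\end{align}
\end{lemma}

\begin{proof}
We project on single observations, as is usual for $U$-statistics of dependent data (Yoshihara, 1976). For $s\in I_{t,\bh}$, let $\pi_{t,\bh,s}(\bx)$ be obtained from $Y^\circ_{t,\bh}-\EE Y^\circ_{t,\bh}$ by setting $\X_s^\circ=\bx$ and integrating out the other arguments. For other $s$, let $\pi_{t,\bh,s}=0$. Define
\[
e_{t,\bh}=Y_{t,\bh}-\EE Y^\circ_{t,\bh}-\sum_s\pi_{t,\bh,s}(\X_s),\qquad e_t=\Av e_{t,\bh},\qquad\pi_{t,s}=\Av\pi_{t,\bh,s}.
\]
Then $|e_{t,\bh}|\le N+1$ and
\begin{equation}\label{eq:hajek}
Y_t-\EE Y_t=(e_t-\EE e_t)+\sum_s\pi_{t,s}(\X_s).
\end{equation}

\emph{Step 1: the remainder.} We show that
\begin{equation}\label{eq:deg}
\sum_{t'\in\Tc}|\Cov(e_t,e_{t'})|\lesssim m^{-2\theta}\qquad\text{for every }t\in\Tc.
\end{equation}
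The terms with $|t-t'|>3M$ are at most $4(N+1)^2\alpha_\X(|t-t'|-2M)$, and their sum is $\lesssim m^{1-a}$.

For the other terms, fix $(t,\bh)$ and $(t',\bh')$. Write $e,e'$ for the two remainders and $I,I'$ for the two index sets. Suppose that $1\le k\le m$ and that at most one pair $(s,s')\in I\times I'$ has $|s-s'|<k$. Merge this pair, if it exists, into one vector $(\X_s,\X_{s'})$, and leave the other observations single. No other index lies between $s$ and $s'$, because $I$ and $I'$ are each $m$-separated. The resulting vectors are thus ordered in time, with gaps of at least $k$.

Each of $e,e'$ is a signed mixture, with total mass at most $2N$, of the kernel \eqref{eq:kernel} with some arguments frozen. A product of two such kernels is the indicator of an admissible set in the vectors just formed. By Lemma~\ref{lem:dec}, making these vectors independent changes $\EE(ee')$ by $\lesssim k^{-a}$. Once they are independent, $e$ and $e'$ are conditionally independent given the merged pair. Both have conditional mean zero, by the definition of the projections. Hence $|\EE(ee')|\lesssim k^{-a}$. Also $|\EE e|,|\EE e'|\lesssim m^{-a}$ by \eqref{eq:decmean}. Let $k^*$ be the largest $k$ with the property assumed above, and let $k^*=0$ if there is none. We have shown that
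\[
|\Cov(e,e')|\lesssim(1+k^*)^{-a}.
\]

Now let $\bh,\bh'$ be independent and uniformly distributed, and let $0\le k<m/2$. If $k^*\le k$, there are two distinct pairs $(s_1,s_1')$, $(s_2,s_2')$ in $I\times I'$ with $|s_i-s_i'|\le k$. Since $2k<m$, we must have $s_1\ne s_2$. There are at most $N^4$ ways to choose the positions of these four indices within the two tuples. For each choice, the necessary condition
\[
|(s_1-s_2)-(s_1'-s_2')|\le2k
\]
does not involve $t'$. It has probability at most $(4k+1)/(2m)$, because one of $s_1-t$, $s_2-t$ is uniform on a window and independent of the other lags. Given $\bh$ and $\bh'$, at most $2k+1$ values of $t'$ satisfy $|s_1-s_1'|\le k$. Therefore
\[
\sum_{t'}\PP_{\bh,\bh'}(k^*\le k)\lesssim(k+1)^2/m.
\]
We separate the case $k^*\ge m/4$ and split the remaining values of $1+k^*$ into dyadic ranges. This gives
\[
\sum_{|t'-t|\le3M}|\Cov(e_t,e_{t'})|\lesssim Mm^{-a}+\sum_{i\ge0:\,2^i\le m}\frac{2^{(2-a)i}}m\lesssim m^{1-a}+m^{-1},
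\]
which proves \eqref{eq:deg}.

\emph{Step 2: the projections.} For $s$ with $[s-M,s+M]\cap\mathbb Z\subset\Tc$, put $z_s^0=\sum_{t\in\Tc}\pi_{t,s}(\X_s)-\phi_s$. We show that
\begin{equation}\label{eq:proj}
|z_s^0|\lesssim\epsilon_s+\Delta.
\end{equation}
By \eqref{eq:cond}, the term $\pi_{s,\bh,s}(\X_s)$ is within $2\delta_{s,\bh}$ of $\prod_j\psi_j(U_{s,j})-\Bc C_s$. Next let $s=t+h_{j,r}$. Since $\Phi$ is affine in $p_{j,r}$,
\[
\pi_{t,\bh,s}(\bx)=\EE\Big[\frac{\partial\Phi}{\partial p_{j,r}}\big(p_{t,\bh}(\X_t)\big)\big(\one\{x_j\le X_{t,j}\}-F_{s,j}(X_{t,j})\big)\Big].
\]
We make four replacements in this expression.
\begin{itemize}
\item The derivative becomes $\dot\Phi_j(\U_t)$, at a cost of at most $2\delta_{t,\bh}$.
\item The term $F_{s,j}(X_{t,j})$ becomes $U_{t,j}$, at a cost of at most $\delta(s,t)$.
\item The indicator, which almost surely equals $\one\{F_{t,j}(x_j)\le U_{t,j}\}$, becomes $\one\{F_{s,j}(x_j)\le U_{t,j}\}$, at a cost of at most $\delta(s,t)$.
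\item The law $C_t$ of $\U_t$ becomes $C$. This costs at most $4\Delta$, by \eqref{eq:mix} and the identity $\one\{x\le v\}-v=\int_0^1\one\{v\le z\}\,dz-\one\{v<x\}$.
\end{itemize}
Thus $\pi_{t,\bh,s}(\X_s)$ is within $4\delta_{t,\bh}+4\Delta$ of $b^{-1}H_j(U_{s,j})$, where
\[
H_j(x)=b\int\dot\Phi_j(\bv)\big(\one\{x\le v_j\}-v_j\big)\,dC(\bv)=-\EE\big[\dot C_j(\V_\bu)\big(\one\{x\le V_{\bu,j}\}-V_{\bu,j}\big)\big].
\]
The second equality holds because, with the other coordinates fixed, $C$ is absolutely continuous in its $j$th coordinate with density $\dot C_j$.

For each $(j,r)$, we have $\sum_t\Av\one\{t+h_{j,r}=s\}=1$. Summation over $t$ therefore gives
\[
\Big|\sum_t\pi_{t,s}(\X_s)-\Big\{\prod_j\psi_j(U_{s,j})+\sum_jH_j(U_{s,j})-\Bc C_s\Big\}\Big|\le4\epsilon_s+4N\Delta.
\]
By \eqref{eq:chi}, the expression in braces is $\phi_s$. This proves \eqref{eq:proj}.

\emph{Step 3: conclusion.} By \eqref{eq:hajek},
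\[
\sum_{t\in\Ic}y_t=\sum_{t\in\Ic}(e_t-\EE e_t)+\sum_sz_s,\qquad z_s=\sum_{t\in\Ic}\pi_{t,s}(\X_s)-\one\{s\in\Ic\}\phi_s.
\]
Each $z_s$ is a centred function of $\X_s$ with $|z_s|\le N+d+1$. If $[s-M,s+M]\cap\mathbb Z\subset\Ic$, then $z_s=z_s^0$. At most $4M$ other indices have $z_s\ne0$. So \eqref{eq:fl1} follows from \eqref{eq:deg}, \eqref{eq:proj} and \eqref{eq:rio}.

For \eqref{eq:fl2}, apply the Rademacher--Menshov inequality to $e_t-\EE e_t$, and apply \eqref{eq:rio} and \eqref{eq:delta} to $z_s^0$. The at most $4M$ exceptional terms have a sum that is $\lesssim m$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expansion}]
Write $Y_t-\Bc\chi_t=y_t+(\EE Y_t-\Bc C_t)$. Apply Lemma~\ref{lem:mean} and \eqref{eq:fl2}, and integrate over $\bu$. Besides the terms in \eqref{eq:expansion}, this produces $m/\sqrt n$, $\sqrt\omega$ and $\Delta$. Since $1\le m\le n\omega$, the first two are at most $\sqrt n\,\omega$ and the third is at most $\Delta\sqrt{n\omega}$.
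\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:boot}]
The kernel $\kappa$ is a mixture of indicators of intervals within $(-\ell,\ell)$, with total mass at most $K\ell^{-1/2}$. Consequently, $\sum_h\kappa(h)\le K\sqrt\ell$ and
\begin{equation}\label{eq:taper}
|1-\EE\xi_0\xi_h|\le K\min(|h|/\ell,1).
\end{equation}
For a uniformly bounded sequence $x$, put $S_i[x]=\sum_{t=1}^n\kappa(t-i)x_t$. We have
\begin{equation}\label{eq:ma}
\sum_{t\le k}\xi_tx_t=\sum_iw_i\sum_{t\le k}\kappa(t-i)x_t.
\end{equation}
The inner sum equals $S_i[x]$ for $i\le k-\ell$, vanishes for $i\ge k+\ell$ and for $i\le-\ell$, and is always bounded by $K\sqrt\ell$.

\emph{Proof of \eqref{eq:boot1}.} A centred Gaussian vector $Z$ in a Hilbert space satisfies $(\EE\|Z\|^q)^{2/q}\le q\,\EE\|Z\|^2$ for $q\ge2$. Take $q=\log n$ and $x=\Yt-\phi$. Then \eqref{eq:ma} gives
\[
\EE^*T[\xi x]^2\le K\log n\,\Big(\frac1n\sum_i\|S_i[x]\|^2+\frac{\ell^2}n\Big).
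\]
For $t\in\Tc$, decompose
\[
x_t=y_t+(\EE Y_t-\Bc C)-(\bar Y-\Bc C).
\]
We bound the contribution of each part to $n^{-1}\sum_i\EE\|S_i[x]\|^2$.

For the first part, Minkowski's inequality and \eqref{eq:fl1} give
\[
\EE\|S_i[y]\|^2\lesssim\frac1\ell\Big\{m+\sum_{|s-i|<\ell}(m^{-2\theta}+\epsilon_s^2+\Delta^2)\Big\},
\]
where $y_t=0$ outside $\Tc$. By \eqref{eq:delta}, the contribution is $\lesssim m/\ell+m^{-2\theta}+\omega+\Delta^2$.

For the other parts we use Young's inequality, $\sum_i\|S_i[z]\|^2\le K\ell\sum_t\|z_t\|^2$. By Lemma~\ref{lem:mean}, the second part contributes $\lesssim\ell(m^{-2a}+\omega+\Delta^2)$. Theorem~\ref{th:expansion} and \eqref{eq:rio} give $\EE\|\bar Y-\Bc C\|^2\lesssim n^{-1}+\Delta^2$, so the third part contributes $\lesssim\ell(n^{-1}+\Delta^2)$. The indices outside $\Tc$ contribute at most $K\ell M/n$. Under \eqref{eq:tuning}, the total is $\lesssim n^{-c}+\ell\Delta^2$.

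\emph{Proof of \eqref{eq:boot2}.} Identify the step functions with vectors of dimension $b^d$, and let $|\cdot|$ be the maximum norm of a vector or matrix. Put
\[
W_k=n^{-1/2}\sum_{t\le k}\phi_t,\qquad W_k^*=n^{-1/2}\sum_{t\le k}\xi_t\phi_t,\qquad\Theta(v)=\max_k\|v_k-(k/n)v_n\|
\]
for paths $v=(v_1,\dots,v_n)$. Then $T[\phi]=\Theta(W)$ and $T[\xi\phi]=\Theta(W^*)$.

We smooth the maximum as in Chernozhukov et al.\ (2013). For $\eta\in(0,1)$ and $\beta=2(1+\log n)/\eta$, let
\[
\Theta_\beta(v)=\beta^{-1}\log\sum_k\exp\Big\{\big(1+\beta^2\|v_k-(k/n)v_n\|^2\big)^{1/2}\Big\}.
\]
Then $0\le\Theta_\beta-\Theta\le\eta/2$. For $j\le3$, the absolute values of the $j$th order partial derivatives of $\log\sum_k\exp(x_k)$ sum to at most $6$. By the chain rule, the corresponding sum for $\Theta_\beta$ is at most $Kb^{dj}\beta^{j-1}$. Composing $\Theta_\beta$ with a smooth step, we obtain for each $z\in\R$ a function $f$ with
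\begin{equation}\label{eq:f}
\one\{\Theta>z+\eta\}\le f\le\one\{\Theta>z\}.
\end{equation}
The absolute values of its partial derivatives of orders one to three have a sum that is $\lesssim\eta^{-3}$, uniformly in $z$ and in the argument.

For $1\le i\le n/\ell$, let $Z_i=n^{-1/2}\sum_{t=(i-1)\ell+m+1}^{i\ell}\phi_t$, and put $\widetilde W_k=\sum_{i\le k/\ell}Z_i$. By \eqref{eq:rio}, each coordinate satisfies
\begin{equation}\label{eq:blocks}
\EE\max_k\big(W_k(\bu)-\widetilde W_k(\bu)\big)^2\le K(m/\ell+\ell^2/n).
\end{equation}
Hence $|\EE f(W)-\EE f(\widetilde W)|\lesssim\eta^{-3}n^{-c}$.

Let $Z_i'$ be independent centred Gaussian vectors, independent of the data, with the same covariances as the $Z_i$. Put $G_k=\sum_{i\le k/\ell}Z_i'$. Replace $Z_i$ by $Z_i'$, starting from the last block. At each step, expand $f$ to second order around the path built from $Z_1,\dots,Z_{i-1},Z'_{i+1},Z'_{i+2},\dots$. We have $|Z_i|\le K\ell/\sqrt n$, and the coordinates of $Z_i$ have variance at most $K\ell/n$. By the covariance inequality, applied conditionally on the Gaussian vectors, the terms of orders one and two differ by $\lesssim\eta^{-3}m^{-a}\ell/\sqrt n$. The remainders are $\lesssim\eta^{-3}\ell^2n^{-3/2}$. Summing over $i$ gives
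\begin{equation}\label{eq:lind}
|\EE f(\widetilde W)-\EE f(G)|\lesssim\eta^{-3}\big(\sqrt n\,m^{-a}+\ell/\sqrt n\big)\lesssim\eta^{-3}n^{-c}.
\end{equation}

Given the data, $W^*$ is Gaussian, so it remains to compare covariances. Let $\Sigma_k$ be the covariance matrix of $W_k$. The covariance matrices of $\widetilde W_k$ and $G_k$ differ only through pairs of indices at distance more than $m$, and hence by at most $Km^{1-a}$. Together with \eqref{eq:blocks}, this shows that
\[
|\Cov(G_k,G_{k'})-\Sigma_{k\wedge k'}|\le Kn^{-c}.
\]
Put $S_i=S_i[\phi]$ and $\widehat\Sigma_k=n^{-1}\sum_{i=1}^kS_iS_i^\top$. By \eqref{eq:ma},
\[
|\Cov^*(W_k^*,W_{k'}^*)-\widehat\Sigma_{k\wedge k'}|\le K\ell^2/n.
\]
The expectation of $\Cov^*(W^*_k,W^*_k)$ is $n^{-1}\sum_{s,t\le k}\EE(\xi_s\xi_t)\EE(\phi_s\phi_t^\top)$. Thus, by \eqref{eq:taper},
\[
|\EE\widehat\Sigma_k-\Sigma_k|\le K\ell^2/n+K\sum_{h\ge1}\min(h/\ell,1)h^{-a}\le Kn^{-c}.
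\]

Each entry of $S_iS_i^\top$ is bounded by $K\ell$. Its second moment is also at most $K\ell$, because the coordinates of $S_i$ have bounded variance by \eqref{eq:rio}. So the covariance between corresponding entries for $i$ and $i'$ is at most $K\ell$ if $|i-i'|\le3\ell$, and at most $K\ell^2\alpha_\X(|i-i'|-2\ell)$ otherwise. The Rademacher--Menshov inequality with $v=K\ell^2$ now gives
\[
\EE\max_k|\widehat\Sigma_k-\EE\widehat\Sigma_k|^2\lesssim\ell^2/n.
\]
Hence the largest entrywise difference $\Xi$ between the covariance matrix of $G$ and the conditional covariance matrix of $W^*$ satisfies $\EE\Xi\lesssim n^{-c}$.

Gaussian interpolation bounds $|\EE^*f(W^*)-\EE f(G)|$ by $\Xi/2$ times the supremum of the sum of the absolute second derivatives of $f$. Combining this with \eqref{eq:f}--\eqref{eq:lind}, we obtain
\[
d_L\big\{\Lc(\Theta(W)),\Lc^*(\Theta(W^*))\big\}\lesssim\eta+\eta^{-3}(n^{-c}+\Xi).
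\]
Take expectations and let $\eta$ be a sufficiently small negative power of $n$. This proves \eqref{eq:boot2}.

\emph{The last assertion.} For a law in $\Nc_n$, take $C=C_1$. Then $\Delta=0$ and $T[\Bc\chi]=T[\phi]$. Any two random variables satisfy $d_L\{\Lc(Z),\Lc(Z')\}\le\{\EE(Z-Z')^2\}^{1/3}$. Apply this inequality with \eqref{eq:expT} and, conditionally on the data, with \eqref{eq:boot1}. Then use Jensen's inequality and \eqref{eq:boot2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
(i) Let $F$ be the distribution function of $T_n$. By Theorem~\ref{th:boot} and Markov's inequality, there is $\varepsilon_n=n^{-c}$ such that, for large $n$ and every law in $\Nc_n$, the event $d_L\{\Lc(T_n),\Lc^*(T_n^*)\}<\varepsilon_n$ has probability at least $1-\varepsilon_n$. On this event, $F(q_n^*+\varepsilon_n)\ge1-\alpha-\varepsilon_n$, and so $q_n^*+\varepsilon_n\ge F^{-1}(1-\alpha-\varepsilon_n)$. Since $\eta_n\ge\varepsilon_n$ for large $n$, the rejection probability is at most $\alpha+2\varepsilon_n$.

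(ii) Under a $\rho_n$-alternative, $\Delta=O(\rho_n)$. By \eqref{eq:B},
\begin{equation}\label{eq:signal}
T[(\Bc C_t)_t]\ge\rho_n\Big(T[g]-2\sqrt n\sup_{f\in\mathcal G}\|\Bc f-f\|\Big)\ge c'\sqrt n\,\rho_n
\end{equation}
for some $c'>0$ and all large $n$. Since $\Bc\chi_t=\Bc C_t+\phi_t$, the bounds \eqref{eq:expT} and \eqref{eq:bounded} give
\[
T_n\ge c'\sqrt n\,\rho_n-O_\PP\big(1+n^{o(1)}\sqrt{n\omega}\,\rho_n\big).
\]
On the other hand, \eqref{eq:boot1} and \eqref{eq:bounded} give
\[
q_n^*\le\{\EE^*(T_n^*)^2/\alpha\}^{1/2}=O_\PP\big(1+n^{o(1)}\sqrt\ell\,\rho_n\big).
\]
Both $O_\PP$-terms are $o_\PP(\sqrt n\rho_n)$.

(iii) Now $\Delta=O(n^{-1/2})$. By \eqref{eq:expT} and \eqref{eq:boot1}, both $T[\Yt-\Bc\chi]$ and $T[\xi(\Yt-\phi)]$ tend to zero in probability. It remains to remove the smoothing. As an element of $L^2$, $\chi_t$ depends continuously on $\U_t\in[0,1]^d$, so it takes values in a fixed compact set. By \eqref{eq:B}, the variables
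\[
z_t=\phi_t-(\chi_t-C_t)
\]
tend to zero in $L^2$, uniformly in $t$ and in the data. They are centred and pointwise bounded by $2d+2$. The first inequality in \eqref{eq:rio} shows that $T[z]\to0$ and $T[\xi z]\to0$ in probability. Finally,
\[
T[(\Bc C_t-C_t)_t]\le2\sup_{f\in\mathcal G}\|\Bc f-f\|\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $0\le\dot C_j\le1$, the continuous mapping theorem shows that $T[\chi]$ and $T[\chi-\EE\chi]$ converge in law to $T_{\bar g}$ and $T_0$, respectively. By Theorem~\ref{th:test}(iii) and its proof, $T_n$ and $T[\phi]$ have the same respective limits. The claim on $T_n^*$ then follows from \eqref{eq:boot1} and \eqref{eq:boot2}.

The norm of a nonzero centred Gaussian vector in a separable Banach space has a continuous distribution function (see Davydov et al., 1998, Section~11). If $\bar g=0$, the distribution function of $T_n$ and the conditional one of $T_n^*$ thus converge uniformly to that of $T_0$, the latter in probability. This gives the last assertion.
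\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
(i) In this part, let $m=\lceil n^{\varrho/a}\rceil$. Let $\Z_1,\dots,\Z_n$ be independent with distribution function $C$. Cut the times $t>n/2$ into consecutive blocks of length $m$, of which the last may be shorter. Independently of each other and of the $\Z_t$, label the blocks $0$, $-$ or $+$ with probabilities $1-\rho_n$, $\rho_n/2$ and $\rho_n/2$. Put
\[
\X_t=\begin{cases}\Z_t/2&\text{in a block labelled }-,\\(1+\Z_t)/2&\text{in a block labelled }+,\\\Z_t&\text{otherwise.}\end{cases}
\]
Let $Q_n$ be the law of $(\X_1,\dots,\X_n)$.

Under $Q_n$ all margins are uniform, so \textbf{M2} holds, and the copulas are as stated. We have $\alpha_\X(r)=0$ for $r\ge m$. For $r<m$, a past and a future share at most one label. Resetting this label to $0$ in the past makes the past independent of the future, and alters it with probability at most $\rho_n$. Hence
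\[
\alpha_\X(r)\le\rho_n=2^{-a}Ln^{-\varrho}\le Lm^{-a}\le Lr^{-a},
\]
and so $Q_n\in\Mc_n$.

Given the labels, the observations are independent, have copula $C$, and have piecewise constant margins. Let $N_*$ be the number of nonzero labels. This is a binomial variable with mean $(1+o(1))\rho_nn/(2m)$. The mean tends to infinity, because $\varrho(1+1/a)<1$. Thus $N_*\le\rho_nn/m$ with probability tending to one.

Each block with a nonzero label is responsible for at most $2\min(h,m)$ indices $t$ with $\delta(t,t+h)\ne0$. On the event $N_*\le\rho_nn/m$, the conditional margins therefore satisfy
\[
\frac1n\sum_t\delta(t,t+h)^2\le2\rho_n\min(h/m,1)\le Ln^{-\varrho}(h/m)^\gamma\le L(h/n^\tau)^\gamma.
\]
The last step uses $\varrho+\varrho\gamma/a=\tau\gamma$. So the conditional law belongs to $\Nc_n$. For $\gamma=1$, it has at most $2N_*\le Ln^{1-\tau}$ marginal breaks. Averaging over the labels gives
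\[
\EE_{Q_n}\varphi_n\le\sup_{P\in\Nc_n}\EE_P\varphi_n+\PP(N_*>\rho_nn/m).
\]
Only null laws of the special form described in the theorem have been used.

(ii) We have $\mu=\varrho/a<\tau$, and both $m^{-a}$ and $\omega$ are of order $n^{-\varrho}$. By \eqref{eq:expT} and \eqref{eq:bounded}, $(\EE T_n^2)^{1/2}\lesssim n^{1/2-\varrho}$ uniformly over $\Nc_n$. Hence the size tends to zero. Under a $\rho_n$-alternative with $\rho_n=n^{-\varrho+\varepsilon}$, the same bounds and \eqref{eq:signal} give
\[
T_n\ge c'\sqrt n\,\rho_n-O_\PP\big(n^{1/2-\varrho+o(1)}+n^{(1-\varrho)/2+o(1)}\rho_n\big)=\{c'-o_\PP(1)\}\,n^{1/2-\varrho+\varepsilon}.
\]
Hence the power tends to one.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Andrews, D.W.K. and Shi, X. (2013). Inference based on conditional moment inequalities. \emph{Econometrica} 81, 609--666.

B\"ucher, A. (2015). A note on weak convergence of the sequential multivariate empirical process under strong mixing. \emph{J. Theoret. Probab.} 28, 1028--1037.

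B\"ucher, A. and Kojadinovic, I. (2016). A dependent multiplier bootstrap for the sequential empirical copula process under strong mixing. \emph{Bernoulli} 22, 927--968.

B\"ucher, A., Kojadinovic, I., Rohmer, T. and Segers, J. (2014a). Detecting changes in cross-sectional dependence in multivariate time series. \emph{J. Multivariate Anal.} 132, 111--128.

B\"ucher, A. and Ruppert, M. (2013). Consistent testing for a constant copula under strong mixing based on the tapered block multiplier technique. \emph{J. Multivariate Anal.} 116, 208--229.

B\"ucher, A., Segers, J. and Volgushev, S. (2014b). When uniform weak convergence fails: empirical processes for dependence functions and residuals via epi- and hypographs. \emph{Ann. Statist.} 42, 1598--1634.

B\"uhlmann, P. (1993). \emph{The blockwise bootstrap in time series and empirical processes}. PhD thesis, ETH Z\"urich.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.

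Davydov, Yu.A., Lifshits, M.A. and Smorodina, N.V. (1998). \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society.

Dedecker, J. and Prieur, C. (2007). An empirical central limit theorem for dependent sequences. \emph{Stochastic Process. Appl.} 117, 121--142.

Dette, H., Wu, W. and Zhou, Z. (2019). Change point analysis of correlation in non-stationary time series. \emph{Statist. Sinica} 29, 611--643.

Forbes, K.J. and Rigobon, R. (2002). No contagion, only interdependence: measuring stock market comovements. \emph{J. Finance} 57, 2223--2261.

Huang, S. and Song, X. (2026). Detecting copula structural changes: a smooth testing approach. arXiv:2610.09351.

Mies, F. (2023). Functional estimation and change detection for nonstationary time series. \emph{J. Amer. Statist. Assoc.} 118, 1011--1022.

Nasri, B.R., R\'emillard, B.N. and Bahraoui, T. (2022). Change-point problems for multivariate time series using pseudo-observations. \emph{J. Multivariate Anal.} 187, 104857.

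Rio, E. (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer.

Rohmer, T. (2016). Some results on change-point detection in cross-sectional dependence of multivariate data with changes in marginal distributions. \emph{Statist. Probab. Lett.} 119, 45--54.

Segers, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. \emph{Bernoulli} 18, 764--782.

Segers, J., Sibuya, M. and Tsukahara, H. (2017). The empirical beta copula. \emph{J. Multivariate Anal.} 155, 35--51.

Tecuapetla-G\'omez, I. and Munk, A. (2017). Autocovariance estimation in regression with a discontinuous signal and $m$-dependent errors: a difference-based approach. \emph{Scand. J. Stat.} 44, 346--368.

Wang, L., Brown, L.D., Cai, T.T. and Levine, M. (2008). Effect of mean on variance function estimation in nonparametric regression. \emph{Ann. Statist.} 36, 646--664.

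Yoshihara, K. (1976). Limiting behavior of $U$-statistics for stationary, absolutely regular processes. \emph{Z. Wahrsch. Verw. Gebiete} 35, 237--252.

Zhou, Z. (2013). Heteroscedasticity and autocorrelation robust structural change detection. \emph{J. Amer. Statist. Assoc.} 108, 726--740.

\endgroup
\end{document}
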